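\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\pt{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\bU{\bar U}
\def\ul{{\rm ul}}
\def\one{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Global Solutions of the Boltzmann Equation\\ with Large Amplitude and Large Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The global theory of large-amplitude perturbations of a Maxwellian has so far required the total relative entropy to be small. We replace this assumption by a local one for the hard-sphere Boltzmann equation in two and three space dimensions. The amplitude and the total entropy of the data may both be arbitrarily large, provided that no ball of a certain radius carries more than a small amount of entropy. This amount depends only on the amplitude, and no regularity is needed. The solution is global and unique, and it decays at the rate of the heat flow. We also allow a class of data with infinite entropy. In the plane this class is critical for the Navier--Stokes scaling, and the main step is a time-uniform bound for data of any size in it.
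\end{abstract}

\tableofcontents

\section{Introduction}

A basic unsolved question of kinetic theory is whether large initial data generate a unique global solution of the Boltzmann equation. We study it for a gas that fills the whole space and is in equilibrium at infinity. The equation is
\begin{equation}\label{BE}
\pt_tF+v\cdot\nabla_xF=Q(F,F),\qquad x\in\R^d,\quad v\in\R^3,\quad d\in\{2,3\}.
\end{equation}
When $d=2$ the density $F\ge0$ is independent of $x_3$, and only $(v_1,v_2)$ enters the transport term. The symmetric bilinear operator $Q$ describes collisions of hard spheres:
\[
Q(F,F)(v)=\int_{\R^3\times\mathbb S^2}|(v-v_*)\cdot\sigma|\,\{F(v')F(v_*')-F(v)F(v_*)\}\,d\sigma dv_*,
\]
with $v'=v-((v-v_*)\cdot\sigma)\sigma$ and $v_*'=v+v_*-v'$. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write
\[
F=\mu+\sqrt\mu f,\qquad w(v)=\la v\ra^\beta,
\]
where $\beta>4$ is fixed. The distance to equilibrium is measured by the \emph{amplitude} $\|wf\|_\infty$ and by the \emph{relative entropy} in a region $\Omega\subset\R^d$,
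\[
H_\Omega(F)=\int_{\Omega\times\R^3}\Big(F\log\frac F\mu-F+\mu\Big)dxdv .
\]

For large data, DiPerna and Lions \cite{DL} constructed renormalized solutions, but their method gives neither uniqueness nor pointwise bounds. The theory of unique solutions near $\mu$ began with Ukai \cite{Uk}. For small perturbations in the whole space, see \cite{NI,Ka,Guo04,LYY,UY,Guo10}. Duan, Huang, Wang and Yang \cite{DHWY} removed the smallness of the amplitude on $\R^3$ and $\mathbb T^3$. In exchange, they assume that the total relative entropy and $\|f_0\|_{L^1_xL^\infty_v}$ are small. This theory has been extended to bounded domains \cite{DW,DKL} and to polynomial tails \cite{Cao}, again with small total entropy. He, Jiang, Kim, Lee and Park \cite{HJKLP} recently treated arbitrarily large solutions on the torus, under a condition on the solution itself. Other classes of large solutions are known near homogeneous states \cite{AEP} and near Gaussians in $(x,v)$ \cite{CDP}.

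A different source of large solutions is the hydrodynamic limit. Gallagher and Tristani \cite{GT} proved that a global strong Navier--Stokes flow produces global Boltzmann solutions at small Knudsen number; see also \cite{CGT}. In the plane, the hydrodynamic scaling $f_0=\eps g(\eps x,v)$ preserves the $L^2$ norm, so these solutions can have large entropy. However, their amplitude is small. The profile $g$ has to lie in a compact subset of a space $H^\ell_x$ with $\ell>1$, and its fluid moments have to be integrable.

In this paper we show that the amplitude and the entropy can be large at the same time. It is enough that the entropy is not concentrated.

\subsection{Main results}

Let $P$ be the orthogonal projection of $L^2_v$ onto
\[
\cN={\rm span}\{\sqrt\mu,\ v_1\sqrt\mu,\ v_2\sqrt\mu,\ v_3\sqrt\mu,\ |v|^2\sqrt\mu\},
\]
and let $f^\perp=f-Pf$. We write $\|\cdot\|$ for the norm of $L^2_{x,v}$, and a hat for the unitary Fourier transform in $x$. Let $X$ be the space of all $f$ such that $\widehat{Pf}$ is locally integrable and
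\begin{equation}\label{X}
\|f\|_X^2=\|f^\perp\|^2+\int_{|\xi|\ge1}|\widehat{Pf}|^2d\xi+\sup_{0<r\le1}\int_{r/2\le|\xi|\le r}|\widehat{Pf}|^2d\xi<\infty .
\end{equation}
Thus $\|f\|_X\le\|f\|$, and the fluid moments are only required to be in $\dot B^0_{2,\infty}$ at low frequencies. By a \emph{solution} we mean a mild solution such that $F\ge0$ and $wf$ is bounded on compact time intervals.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$. For every $A\ge1$ there is $\delta=\delta(A)>0$, and for every $M\ge1$ there are $R$ and $C_0$ depending on $(A,M)$, with the following property. Suppose that $F_0=\mu+\sqrt\mu f_0\ge0$ and
\begin{equation}\label{hyp}
\|wf_0\|_\infty\le A,\qquad \|f_0\|_X\le M,\qquad \sup_{x_0\in\R^d}\|f_0\|_{L^2(B_R(x_0)\times\R^3)}\le\delta .
\end{equation}
Then \eqref{BE} has a unique global solution with datum $F_0$, and
\begin{equation}\label{concl}
\|f(t)\|_X+(1+t)^{d/4}\|wf(t)\|_\infty\le C_0\qquad\text{for all }t\ge0 .
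\end{equation}
If $f_0\in L^2_{x,v}$, then also $\|f(t)\|\to0$ as $t\to\infty$.
\end{theorem}

\begin{corollary}\label{cor}
For every $A\ge1$ there is $\delta>0$, and for every $M\ge1$ there is $R$, such that each datum with
\[
0\le F_0\le A\mu,\qquad H_{\R^d}(F_0)\le M,\qquad \sup_{x_0}H_{B_R(x_0)}(F_0)\le\delta
\]
generates a unique global solution. This solution satisfies \eqref{concl}, and $H_{\R^d}(F(t))\to0$.
\end{corollary}

\begin{remark}
The assumptions of \cite{DHWY} make $\|f_0\|$ small. Theorem \ref{main} therefore contains their existence theorem for hard spheres in $\R^3$; their paper also covers other cutoff kernels and the torus. We do not solve the unrestricted large-data problem, since the last condition in \eqref{hyp} remains. Note that its threshold $\delta$ is independent of $M$.
\end{remark}

\begin{remark}
Let $d=2$ and $f_0=\eps g(\eps x,v)$, with $F_0\ge0$ and $\eps\le1$. Then $\|f_0\|_X\lesssim\|g\|_X$, and the local norm in \eqref{hyp} is $O(\eps R\|wg\|_\infty)$. So the solution is global for $\eps$ below a threshold that depends only on $\|g\|_X+\|wg\|_\infty$. This removes the regularity, integrability and compactness assumptions from the planar existence result of \cite{GT}. The entropy may be infinite. An example is $F_0=\mu(v-\eps u(\eps x))$, where $u=\alpha x^\perp/(2\pi\la x\ra^2)$ is a vortex of any circulation $\alpha$.
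\end{remark}

We deduce Theorem \ref{main} from a statement in which the datum need not be small anywhere. It says that, on bounded subsets of $X$, global existence can be checked one ball at a time.

\begin{theorem}\label{local}
There is $\eps_*>0$, depending only on $\beta$, such that for all $A,M,T_0\ge1$ there are $R$ and $C_0$ with the following property. Let $\|f_0\|_X\le M$. Suppose that for each $x_0\in\R^d$ there is a global solution $\tilde f$ whose datum equals $f_0$ on $B_R(x_0)\times\R^3$, and which satisfies
\begin{equation}\label{hyp2}
\sup_{t\ge0}\|w\tilde f(t)\|_\infty\le A,\qquad \sup_{t\ge T_0}\|w\tilde f(t)\|_\infty\le\eps_* .
\end{equation}
Then all the conclusions of Theorem \ref{main} hold for $f_0$.
\end{theorem}

For example, take finitely many global solutions of any size, with data compactly supported in $x$ and amplitude tending to zero in time. Then the sum of widely separated translates of their data again generates a global solution.

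\subsection{Difficulties and main ideas}

The perturbation solves
\begin{equation}\label{feq}
\pt_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $Lf=-2\Gamma(\sqrt\mu,f)$. A local hypothesis controls $f$ only for a finite time, after which distant regions interact. Three obstacles then appear.

\begin{itemize}
\item \emph{The fluid nonlinearity is not small.} The usual $L^2$ estimate produces the term $\|f\|_{L^4_xL^2_v}^4$. In the plane this is as large as $\|f\|^2$ times the dissipation, however small the amplitude is.

\item \emph{The entropy may be infinite.} For data in $X$, every dyadic range of low frequencies can carry an energy $M^2$. Subtracting the frequencies below $t^{-1/2}$ leads to a bound that grows like $\log t$. This is too weak, because the bound is exponentiated in the decay estimate.

\item \emph{No derivatives are available.} The data are only bounded, and the equation does not remove their discontinuities.
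\end{itemize}

For the first point, we expand around the local Maxwellian of the mollified moments of $F$. This is a variant of the decomposition of Liu, Yang and Yu \cite{LYY}. We then add to the $L^2$ energy the non-quadratic part of the relative entropy of Dafermos and DiPerna \cite{Da,Di} for the Euler system. The dangerous term cancels exactly, and the remaining errors are controlled by the amplitude alone.

For the second point, we compare $Pf$ with a linear acoustic field whose wavelengths are far longer than $\sqrt t$. Choosing the reference flow according to the time interval is the idea behind the logarithmic energy estimate of Gallay and Maekawa \cite{GM} for Navier--Stokes. If the relative energy is at most $N^2$, it grows by $O(MN\sqrt n)$ over $n\le N^2/M^2$ dyadic time intervals. On the other hand, Schonbek's Fourier splitting \cite{Sc} shows that at least $cN$ is dissipated on each interval while the energy stays comparable to $N^2$. The loss $cNn$ exceeds the gain when $n=N\gg M^2$. This removes the logarithm.

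For the third point, we replace $\nabla_x$ by the bounded multiplier
\[
m=m(D),\qquad m(\xi)=|\xi|/\la\xi\ra ,
\]
and recover the amplitude by the $L^2$--$L^\infty$ method of Guo \cite{Guo10}. For large amplitudes we follow \cite{DHWY,DW} in using the sign of the loss term and a pointwise bound on the gain term.

Together these steps show that an amplitude which stays below a fixed constant $\eps_0$ must decay like $C(M)t^{-d/4}$. The local hypothesis is therefore needed only up to a time that depends on $M$.

\subsection{Organization of the paper}

Section \ref{sec2} proves the uniform bound in $X$. Section \ref{sec3} contains the $L^\infty$ and decay estimates, and it ends with the proofs of the main theorems. Auxiliary lemmas are placed in Section \ref{app}.

We write $|\cdot|_2$ for the $L^2_v$ norm, or simply $|\cdot|$ on $\cN$. We set
\begin{gather*}
|f|_\nu=|\nu^{1/2}f|_2,\qquad \|f\|_\nu=\|\nu^{1/2}f\|,\\
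\|f\|_\ul=\sup_{x_0}\|f\|_{L^2(B_1(x_0)\times\R^3)},\qquad a(t)=\|wf(t)\|_\infty ,
\end{gather*}
where $\nu(v)$ is the collision frequency. Constants depend only on $\beta$ unless we say otherwise.

We use the following classical facts \cite[Chapter 3]{Gl}. One has $L=\nu-K$, with $\nu\approx\la v\ra$ and $\nu_0=\inf\nu>0$. The operator $K$ is bounded on $L^2_v$, and
\begin{equation}\label{K}
\sup_v|Kf|\lesssim|f|_2,\qquad \sup_v\la v\ra^{s+1}|Kf|\le C_s\sup_v\la v\ra^s|f|\quad(s\ge0).
\end{equation}
The operator $L$ is self-adjoint with kernel $\cN$, and $\la Lf,f\ra\ge c|f^\perp|_\nu^2$. Finally, $P\Gamma=0$.

\section{Uniform bounds at large scales}\label{sec2}

This section is devoted to the following a priori estimate. The point is that $\eps_0$ does not depend on $M$.

\begin{theorem}\label{crit}
There is $\eps_0>0$ such that the following holds. Let $f$ be a solution on $[0,T]$ with $a(t)\le\eps_0$, and let $\|f_0\|_X\le M$ with $M\ge1$. Then
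\begin{equation}\label{critb}
\|f(t)\|_X^2+\int_{t/2}^t\|mf(s)\|^2ds\lesssim M^4\qquad(0\le t\le T).
\end{equation}
If $f_0\in L^2_{x,v}$, then $\|f(t)\|\lesssim\|f_0\|$. If in addition $a(t)\le\eps_0$ for all $t\ge0$, then $\|f(t)\|\to0$.
\end{theorem}

Lemma \ref{pers} provides the integrability needed for the energy identities below.

\subsection{Maxwellian and acoustic approximations}

For $V$ in a small ball of $\cN$, let $\mathcal M_V$ be the Maxwellian with the same mass, momentum and energy as $\mu+\sqrt\mu V$. Write
\[
\mathcal M_V=\mu+\sqrt\mu\,h(V),\qquad h(V)=V+n(V),\qquad n(V)\in\cN^\perp .
\]
The temperature of $\mathcal M_V$ is close to $1$, so $n$ is smooth with values in every polynomially weighted $L^2_v$ space. Moreover $n(0)=0$ and $n'(0)=0$. Since $Q(\mathcal M_V,\mathcal M_V)=0$, we have
\begin{equation}\label{Ln}
Ln(V)=\Gamma(h(V),h(V)).
\end{equation}
The Euler fluxes and the Euler entropy are
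\begin{gather*}
\mathfrak F_j(V)=P(v_jV)+\Phi_j(V),\qquad \Phi_j(V)=P(v_jn(V))=O(|V|^2),\\
\eta(V)=\int\Big(\mathcal M_V\log\frac{\mathcal M_V}\mu-\mathcal M_V+\mu\Big)dv=\frac12|V|^2+\zeta(V),\qquad \zeta(V)=O(|V|^3).
\end{gather*}
Here $\eta'(V)=\sqrt\mu\log(\mathcal M_V/\mu)\in\cN$. Inserting $v_j$ in the integral defines an entropy flux $\psi_j$, with $\psi_j'=\eta'\cdot\mathfrak F_j'$. For any function $\chi$ on this ball we put
\[
\chi(V|\bU)=\chi(V)-\chi(\bU)-\chi'(\bU)(V-\bU).
\]

Fix a real Schwartz function $\varphi$ such that $\varphi*$ is a Fourier multiplier equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Define
\[
U=Pf,\qquad V=\varphi*U,\qquad g=f^\perp-n(V),\qquad \cD=\|g\|_\nu^2+\|mU\|^2 .
\]
Then
\begin{equation}\label{Vb}
\|V\|_{L^\infty}\lesssim\eps_0,\qquad \|\nabla V\|+\|U-V\|+\|mf\|\lesssim\cD^{1/2}.
\end{equation}
By \eqref{feq} and \eqref{Ln},
\begin{align}
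\pt_tU+P(v\cdot\nabla U)&=-\dv\Phi(V)-P(v\cdot\nabla g),\label{Ueq}\\
\pt_tg+(v\cdot\nabla U)^\perp+(v\cdot\nabla g)^\perp+Lg&=G,\label{geq}
\end{align}
where
\[
G=\Gamma\big(f+h(V),\,U-V+g\big)-\pt_tn(V)-(v\cdot\nabla n(V))^\perp .
\]
Convolving \eqref{Ueq} with $\varphi$ gives $\|\pt_tV\|\lesssim\cD^{1/2}$. Together with \eqref{bil}, this yields
\begin{equation}\label{Gb}
\|\nu^{-1/2}G\|+\|\nabla\Phi(V)\|\lesssim\eps_0\cD^{1/2}.
\end{equation}

The operator $\cA(\xi)=P(v\cdot\xi)P$ is symmetric on $\cN$. For $\tau\ge\tau_0:=M^4\eps_0^{-2}$, we define the acoustic field
\[
\bU_\tau(t)=e^{-it\cA(D)}\one_{|D|\le\tau^{-1/2}}Pf_0 .
\]
It solves $\pt_t\bU_\tau+P(v\cdot\nabla\bU_\tau)=0$. Each of its dyadic blocks has $L^2$ norm at most $M$. As $d\ge2$ and $\tau\ge1$, Bernstein's inequality gives
\begin{equation}\label{Ubar}
\begin{gathered}
\|\bU_\tau\|_{L^\infty}+\|\nabla\bU_\tau\|\lesssim M\tau^{-1/2},\qquad \|\nabla\bU_\tau\|_{L^\infty}\lesssim M\tau^{-1},\\
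\|\bU_\tau\|_{L^4}^2+\||D|^{1/2}\bU_\tau\|^2\lesssim M^2\tau^{-1/2},\qquad
\|\bU_\tau-\bU_{\tau'}\|^2\lesssim M^2\Big(1+\Big|\log\frac\tau{\tau'}\Big|\Big).
\end{gathered}
\end{equation}
In particular $\|\bU_\tau\|_{L^\infty}\lesssim\eps_0$, and $\||D|^{1/2}\bU_\tau\|\le1$ if $\eps_0$ is small.

\subsection{Remainder estimates}

Let $\bU$ be one of the fields $\bU_\tau$. When $f_0\in L^2_{x,v}$ we also allow $\bU=0$. Put $W=U-\bU$, so that $V-\bU=\varphi*W$ and
\begin{equation}\label{nV}
\|n(V)\|\lesssim\|V\|_{L^4}^2\lesssim\eps_0\|W\|+\|\bU\|_{L^4}^2 .
\end{equation}
With the quadratic form $J$ of Lemma \ref{comp}, define
\[
E[\bU]=\frac12\|W\|^2+\frac12\|g\|^2+\int\zeta(V|\bU)\,dx+\kappa\int J(\xi;\hat U,\hat g)\,d\xi .
\]

\begin{proposition}\label{ent}
If $\kappa$ and then $\eps_0$ are small enough, then
\begin{equation}\label{equiv}
\tfrac14\big(\|W\|^2+\|g\|^2\big)-\||D|^{1/2}\bU\|^2\le E[\bU]\le\|W\|^2+\|g\|^2+\||D|^{1/2}\bU\|^2
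\end{equation}
and
\begin{equation}\label{dE}
\frac d{dt}E[\bU]+c\cD\le C\mathcal R,\qquad
\mathcal R=\|\nabla\bU\|_{L^\infty}\|W\|^2+\|\bU\|_{L^\infty}\|\nabla\bU\|\|W\|+\|\nabla\bU\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The bounds \eqref{equiv} follow from $|\zeta(V|\bU)|\lesssim\eps_0|V-\bU|^2$ and \eqref{Jb}.

By \eqref{Ueq} and \eqref{geq},
\[
(\pt_t+v\cdot\nabla+L)(W+g)=-\dv\Phi(V)-(v\cdot\nabla\bU)^\perp+G .
\]
Test this equation with $W+g$, and split $W=(V-\bU)+(U-V)$. Using \eqref{Vb} and \eqref{Gb}, we get
\begin{equation}\label{e1}
\frac12\frac d{dt}\big(\|W\|^2+\|g\|^2\big)+c\|g\|_\nu^2\le-\la\dv\Phi(V),V-\bU\ra+C\eps_0\cD+C\|\nabla\bU\|^2 .
\end{equation}

We now cancel the first term on the right. The fields $V$ and $\bU$ are smooth in $x$ and solve
\[
\pt_tV+\dv\mathfrak F(V)=\dv\Sigma,\qquad \pt_t\bU+\dv\mathfrak F(\bU)=\dv\Phi(\bU),
\]
where $\Sigma_j=\Phi_j(V)-\varphi*\Phi_j(V)-\varphi*P(v_jg)$. Note that
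\[
\|\Sigma\|\lesssim\|\nabla\Phi(V)\|+\|g\|\lesssim\cD^{1/2}.
\]
The relative entropy identity for these two systems is
\begin{align*}
&\pt_t\eta(V|\bU)+\dv\big\{\psi(V)-\psi(\bU)-\eta'(\bU)\cdot(\mathfrak F(V)-\mathfrak F(\bU))\big\}\\
&\quad=(\eta'(V)-\eta'(\bU))\cdot\dv\Sigma-\nabla\eta'(\bU):\mathfrak F(V|\bU)-\eta''(\bU)(V-\bU)\cdot\dv\Phi(\bU).
\end{align*}
The flux on the left is $O(|V-\bU|^2)$, hence integrable. The integrals of the last two terms are $O(\mathcal R)$. We integrate in $x$ and subtract
\[
\frac12\frac d{dt}\|V-\bU\|^2=\la\dv\Sigma-\dv\Phi(V),V-\bU\ra .
\]
This gives
\begin{equation}\label{e2}
\frac d{dt}\int\zeta(V|\bU)\,dx=\la\dv\Phi(V),V-\bU\ra-\la\nabla(\zeta'(V)-\zeta'(\bU)),\Sigma\ra+O(\mathcal R).
\end{equation}
Since $\zeta''=O(\eps_0)$ at $V$ and at $\bU$, the middle term is $O(\eps_0\cD+\|\nabla\bU\|^2)$.

Finally, Lemma \ref{comp} applied to \eqref{Ueq} and \eqref{geq}, together with \eqref{Gb}, gives
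\begin{equation}\label{e3}
\frac d{dt}\int J(\xi;\hat U,\hat g)\,d\xi+c\|mU\|^2\lesssim\|g\|^2+\eps_0^2\cD .
\end{equation}
Adding \eqref{e1}, \eqref{e2} and $\kappa$ times \eqref{e3} proves \eqref{dE}.
\end{proof}

\subsection{Low frequency estimates}

We now prove Theorem \ref{crit}. For $0<k\le1$, Duhamel's formula for \eqref{Ueq} gives
\begin{equation}\label{low}
\big\|\one_{|D|\le k}\big(U(t)-e^{-it\cA(D)}Pf_0\big)\big\|\lesssim k\int_0^t\big(\|\one_{|D|\le k}\Phi(V)\|+\|g\|\big)ds .
\end{equation}
Set
\[
\tau(t)=\tau_0+t,\qquad \cE(t)=E[\bU_{\tau(t)}](t),\qquad W(t)=U(t)-\bU_{\tau(t)}(t).
\]
The function $\cE$ is continuous and $\cE\ge-1$. We have $\|W(0)\|^2\lesssim M^2(1+\log\tau_0)$, so $\cE(0)\lesssim M^4$ by \eqref{nV}.

Let $N=C_1M^2$, where $C_1\ge1$ is a large constant. All implicit constants below are independent of $C_1$. We claim that $\cE<N^2$ on $[0,T]$. Suppose not, and let $t_*$ be the first time at which $\cE=N^2$. By \eqref{equiv},
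\begin{equation}\label{WN}
\|W\|+\|g\|\lesssim N\qquad\text{on }[0,t_*].
\end{equation}

\medskip\noindent\textbf{Step 1. The energy grows slowly.}
Let $0\le s\le t\le t_*$ with $\tau(t)\le e^N\tau(s)$. On $[s,t]$ we use the fixed reference field $\bU_{\bar\tau}$, where $\bar\tau=e^N\tau(t)$. By \eqref{Ubar},
\[
\|\bU_{\bar\tau}(r)-\bU_{\tau(r)}(r)\|\lesssim M\sqrt N\le N\qquad(s\le r\le t).
\]
Only the first and third terms of $E[\bU]$ depend on $\bU$, and $\pt_{\bU}\zeta(V|\bU)=-\zeta''(\bU)(V-\bU)$. Hence \eqref{WN} gives
\[
|E[\bU_{\bar\tau}](r)-\cE(r)|\lesssim MN^{3/2}=C_1^{-1/2}N^2 .
\]
For this reference field $\mathcal R\lesssim MN^2/\bar\tau$, so $\int_s^t\mathcal R\lesssim e^{-N}MN^2\lesssim MN$. Integrating \eqref{dE}, we obtain
\begin{equation}\label{slow}
\cE(t)+c\int_s^t\cD\le\cE(s)+CC_1^{-1/2}N^2\qquad\text{whenever }\tau(t)\le e^N\tau(s).
\end{equation}
In particular $\int_s^t\cD\lesssim N^2$ on such intervals. Splitting $[0,t]$ dyadically in $\tau$ and using the Cauchy--Schwarz inequality, we find
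\begin{equation}\label{intg}
\int_0^t\|g\|\,ds\lesssim N\tau(t)^{1/2}\qquad(t\le t_*).
\end{equation}

For large $C_1$, the inequality in \eqref{slow} cannot hold with $(s,t)=(0,t_*)$. So there is $s_*>0$ with $\tau(t_*)=e^N\tau(s_*)$. Taking $t=t_*$ in \eqref{slow} then shows that
\begin{equation}\label{upper}
\cE\ge\frac{N^2}2\quad\text{on }[s_*,t_*],\qquad\qquad \int_{s_*}^{t_*}\cD\lesssim C_1^{-1/2}N^2 .
\end{equation}

\medskip\noindent\textbf{Step 2. The dissipation is large.}
Expand $\Phi(V(s))$ around $\bU=\bU_{\tau(s)}(s)$:
\[
\Phi(V)=\big\{\Phi(\bU)+\Phi'(\bU)(V-\bU)\big\}+\Phi(V|\bU).
\]
By \eqref{Ubar} and \eqref{WN}, the term in braces is $O(MN\tau(s)^{-1/2})$ in $L^2$, and the last term is $O(N^2)$ in $L^1$. The multiplier $\one_{|D|\le k}$ maps $L^1$ to $L^2$ with norm $Ck^{d/2}\le Ck$.

Fix $t\in[s_*,t_*]$ and take $k=\lambda(N\tau(t))^{-1/2}$ with $0<\lambda\le1$. Since $k\le\tau(t)^{-1/2}$, the left side of \eqref{low} equals $\|\one_{|D|\le k}W(t)\|$. Using \eqref{intg} and $M\le\sqrt N$, we get
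\[
\|\one_{|D|\le k}W(t)\|\lesssim k^2\tau(t)N^2+k\tau(t)^{1/2}MN\lesssim\lambda N .
\]
We fix $\lambda$, independently of $C_1$, so that this norm is at most $N/4$. Then \eqref{equiv}, \eqref{Ubar} and \eqref{upper} give
\[
\frac{N^2}2\le\frac{N^2}{16}+Ck^{-2}\|mW\|^2+\|g\|^2+1\le\frac{N^2}{16}+Ck^{-2}\cD(t)+C\lambda^{-2}NM^2+1 .
\]
For large $C_1$, the last two terms together are at most $N^2/16$. Therefore $\cD(t)\gtrsim\lambda^2N/\tau(t)$, and
\[
\int_{s_*}^{t_*}\cD\gtrsim\lambda^2N\log\frac{\tau(t_*)}{\tau(s_*)}=\lambda^2N^2 .
\]
This contradicts \eqref{upper} when $C_1$ is large, and the claim follows.

Consequently \eqref{WN} and \eqref{slow} hold on all of $[0,T]$. The bound on $\|f\|_X$ in \eqref{critb} follows from $f=\bU_{\tau(t)}+W+g+n(V)$ and \eqref{nV}. The integral bound follows from \eqref{slow} and \eqref{Vb}.

\medskip\noindent\textbf{Step 3. Data in $L^2$.}
Take $\bU=0$. By \eqref{nV} and \eqref{equiv} we have $E[0]\approx\|f\|^2$, and \eqref{dE} gives
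\begin{equation}\label{L2}
\|f(t)\|^2+\int_s^t\cD\lesssim\|f(s)\|^2\qquad(s\le t).
\end{equation}
Suppose that $a\le\eps_0$ for all time. Use \eqref{low} with $k=\lambda t^{-1/2}$ and $\|\Phi(V)\|_{L^1}\lesssim\|f_0\|^2$. For $t\ge1$ and any $\lambda\in(0,1]$,
\[
\|f(t)\|\lesssim\|\one_{|D|\le k}f_0\|+\lambda^2\|f_0\|^2+\lambda\|f_0\|+\lambda^{-1}(t\cD(t))^{1/2}.
\]
Since $\cD$ is integrable, $\liminf_{t\to\infty}t\cD(t)=0$. As $\lambda$ is arbitrary, $\liminf_{t\to\infty}\|f(t)\|=0$. By \eqref{L2}, $\|f(t)\|\to0$. \qed

\section{Construction of the global solutions}\label{sec3}

We separate the gain and loss terms by writing $\Gamma(f,f)=\Gamma_+(f,f)-f\nu_f$, where
\begin{align*}
\Gamma_+(f,g)&=\int|(v-v_*)\cdot\sigma|\sqrt{\mu(v_*)}\,f(v')g(v_*')\,d\sigma dv_*,\\
\nu_f&=\int|(v-v_*)\cdot\sigma|\sqrt{\mu(v_*)}\,f(v_*)\,d\sigma dv_* .
\end{align*}
Then $|\nu_f|\lesssim\nu|f|_2$. Also $\nu+\nu_f\ge0$, because $F\ge0$.

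We use the following local existence result from \cite{DHWY}.
\begin{quote}
(LE) If $F_0\ge0$ and $a(0)<\infty$, there is a unique solution on the interval $[0,c/(1+a(0))]$, and $a(t)\le2a(0)$ there.
\end{quote}
It is obtained from the iteration
\[
(\pt_t+v\cdot\nabla+\nu+\nu_{f^n})f^{n+1}=Kf^n+\Gamma_+(f^n,f^n),
\]
which preserves $F^n\ge0$. By \eqref{K} and \eqref{gain}, the iterates are bounded with the weight $w$ and converge with the weight $\la v\ra^{\beta-1}$. No decay in $x$ is involved, so both dimensions are covered.

\subsection{$L^\infty$ estimates}

Let
\[
q(t,x)=|\la v\ra f(t,x,\cdot)|_2,\qquad b(t)=\|q(t)\|_{L^\infty_x}\lesssim a(t).
\]
By \eqref{K} and \eqref{gain}, for every $\vartheta>0$,
\begin{equation}\label{pw}
|wKf|\le\vartheta a+C_\vartheta q,\qquad |w\Gamma_+(f,f)|\lesssim aq,\qquad |\nu_f|\lesssim\nu q .
\end{equation}

\begin{proposition}\label{Linf}
Every solution satisfies
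\begin{equation}\label{ab}
\begin{gathered}
a(t)\le\Theta(t,0)a(0)+C\int_0^t\Theta(t,s)b(s)\,ds,\\
\Theta(t,s)=\exp\Big(-\frac34\nu_0(t-s)+C\int_s^tb\Big).
\end{gathered}
\end{equation}
If $a\le A$ on $[0,t]$, then for every $\vartheta>0$,
\begin{equation}\label{bul}
b(t)^2\le Ce^{-2\nu_0t}a(0)^2+\int_0^te^{-\nu_0(t-s)}\big(\vartheta a(s)^2+C_{\vartheta,A}\|f(s)\|_\ul^2\big)ds .
\end{equation}
\end{proposition}

\begin{proof}
The coefficient $\nu+\nu_f$ is bounded below both by $0$ and by $\nu(1-Cb)$. It is therefore at least $\nu_0(1-Cb)$. Integrate
\[
(\pt_t+v\cdot\nabla+\nu+\nu_f)(wf)=wKf+w\Gamma_+(f,f)
\]
along characteristics. By \eqref{pw}, the right side is bounded by $(\nu_0/4+Cb)a+Cb$. Gronwall's lemma gives \eqref{ab}.

For \eqref{bul} we treat $f\nu_f$ as a source instead. For every $\vartheta_1>0$,
\[
|wf(t,x,v)|\le e^{-\nu_0t}a(0)+\int_0^te^{-\nu_0(t-s)}\big\{\vartheta_1a(s)+C_{\vartheta_1,A}\la v\ra\, q(s,x-(t-s)v)\big\}ds .
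\]
Multiply by $\la v\ra/w$ and take the $L^2_v$ norm. It remains to estimate
\[
I(s,r)=\Big(\int\la v\ra^{4-2\beta}q(s,x-rv)^2dv\Big)^{1/2},\qquad r=t-s .
\]
Clearly $I\lesssim a(s)$. Also $q^2\le|\la v\ra^2f|_2|f|_2\lesssim a|f|_2$. Split the velocity space into unit cubes, and change variables from $(v_1,\dots,v_d)$ to $x-rv$ on each cube. Since $2\beta-4>3$, we can sum over the cubes and obtain
\[
I^2\lesssim(1+r^{-d})\,a(s)\|f(s)\|_\ul .
\]
A geometric mean of the two bounds gives, for every $\vartheta_2>0$,
\[
I\lesssim(1+r^{-3/8})\,a^{7/8}\|f\|_\ul^{1/8}\le(1+r^{-3/8})\big(\vartheta_2a+C_{\vartheta_2}\|f\|_\ul\big).
\]
The function $e^{-\nu_0r}(1+r^{-3/8})^2$ is integrable on $(0,\infty)$. We apply the Cauchy--Schwarz inequality in $s$, and choose first $\vartheta_1$ and then $\vartheta_2$ small.
\end{proof}

\begin{corollary}
Let $\gamma=\nu_0/4$. After decreasing $\eps_0$, every solution with $a\le\eps_0$ on $[0,t]$ satisfies
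\begin{equation}\label{y}
a(t)^2\lesssim y(t):=e^{-\gamma t}a(0)^2+\int_0^te^{-\gamma(t-s)}\|f(s)\|_\ul^2\,ds .
\end{equation}
\end{corollary}

\begin{proof}
In this case $\Theta(t,s)\le e^{-2\gamma(t-s)}$. Squaring \eqref{ab} and inserting \eqref{bul}, we get
\[
a(t)^2\le Ce^{-2\gamma t}a(0)^2+C\int_0^te^{-2\gamma(t-s)}\big(\vartheta a^2+C_\vartheta\|f\|_\ul^2\big)ds .
\]
Choose $\vartheta$ with $C\vartheta=\gamma$ and apply Gronwall's lemma.
\end{proof}

\subsection{Decay estimates}

\begin{proposition}\label{decay}
After decreasing $\eps_0$ once more, the assumptions of Theorem \ref{crit} imply
\[
a(t)\le C(M)(1+t)^{-d/4}\qquad(0\le t\le T),
\]
where $C(M)$ does not depend on $T$.
\end{proposition}

\begin{proof}
Take the Fourier transform of \eqref{feq} and apply Lemma \ref{comp} to $(P\hat f,\hat f^\perp)$. For a small $\kappa'>0$, the quantity $e=|\hat f|_2^2+\kappa'J(\xi;P\hat f,\hat f^\perp)$ is comparable to $|\hat f|_2^2$ and satisfies
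\[
\pt_te+c\big(|\hat f^\perp|_\nu^2+m(\xi)^2|\hat f|_2^2\big)\lesssim\big|\nu^{-1/2}\widehat{\Gamma(f,f)}\big|_2^2 .
\]
Let $Y_k=\int m(\xi)^{2k}e\,d\xi\approx\|m^kf\|^2$. For $k=1,2$, Lemma \ref{prod} bounds the contribution of the right side by $Ca^2(Y_k+\|m^kf^\perp\|_\nu^2)$. The second term is absorbed when $\eps_0$ is small, which leaves
\begin{equation}\label{Yk}
Y_1'+cY_2\le Ca^2Y_1,\qquad Y_2'\le Ca^2Y_2 .
\end{equation}

In the rest of the proof, constants may depend on $M$. By \eqref{critb} and Lemma \ref{interp},
\[
\int_{t/2}^tY_1\lesssim1,\qquad y'+\gamma y=\|f\|_\ul^2\lesssim Y_2^{1/2}.
\]
Hence $(y^2)'+\gamma y^2\lesssim Y_2$. Since $y\lesssim1$ and $Y_2\lesssim Y_1$, this gives $\int_{t/2}^ty^2\lesssim1$.

Put $Z=Y_1+\kappa''y^2$, with $\kappa''=\kappa''(M)>0$ small. By \eqref{y}, \eqref{Yk} and Young's inequality for the product $yY_1$,
\begin{equation}\label{Z}
Z'+c(Y_2+y^2)\le CY_1Z .
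\end{equation}
Thus $Z(t)\lesssim Z(s)$ for $s\in[t/2,t]$. Averaging in $s$ gives $Z(t)\lesssim1/t$. Integrating \eqref{Z} then yields
\[
\int_{t/2}^t(Y_2+y^2)\lesssim\frac1t,\qquad\text{and so}\qquad \int_{t/2}^ta^2\lesssim\int_{t/2}^ty\lesssim1 .
\]
The same averaging, applied to the second inequality in \eqref{Yk}, now gives $Y_2(t)\lesssim t^{-2}$. By Lemma \ref{interp}, $\|f(t)\|_\ul\lesssim(1+t)^{-d/4}$. We conclude with \eqref{y}.
\end{proof}

From now on $\eps_0$ is fixed.

\subsection{Local estimates}

We first show that, on a bounded time interval, distant parts of the datum have little influence.

\begin{lemma}\label{far}
Let $f$ and $\tilde f$ be solutions on $[0,T]$, both with amplitude at most $A$, where $A\ge1$. Suppose that their data agree on $B_R(x_0)\times\R^3$, with $R\ge1$. Then
\[
|\la v\ra(f-\tilde f)(t,x,\cdot)|_2\le C(A,T)R^{-1/2}\qquad\text{for }t\le T,\ x\in B_1(x_0).
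\]
\end{lemma}

\begin{proof}
Let $z=f-\tilde f$ and $w_1=\la v\ra^{\beta-1}$. Since $\Gamma_+$ is symmetric,
\[
(\pt_t+v\cdot\nabla+\nu+\nu_f)z=Kz+\Gamma_+(f+\tilde f,z)-\tilde f\nu_z .
\]
We have $|\la v\ra z|_2\lesssim\sup_v|w_1z|$. So by \eqref{K} and \eqref{gain}, $w_1$ times the right side is bounded by $CA\sup_v|w_1z|$.

Let $\rho=\sqrt R$ and $N_z(t)=\|e^{-|x-x_0|/\rho}w_1z(t)\|_\infty$. If $|v|\ge\rho$, then $|w_1z|\le2A/\rho$. If $|v|\le\rho$, the spatial weight changes by at most a factor $e^T$ along a characteristic. As $\nu+\nu_f\ge0$, it follows that
\[
N_z(t)\le\frac{2A}\rho+e^T\Big(2Ae^{-R/\rho}+CA\int_0^tN_z(s)\,ds\Big).
\]
Gronwall's lemma gives the result.
\end{proof}

The comparison solutions for Theorem \ref{main} come from the next lemma, a version of the small-entropy theorems of \cite{DHWY,DW}.

\begin{lemma}\label{small}
Let $A\ge1$ and $0<\eps\le\eps_0/2$. There are $\delta>0$ and $A_1,T_0\ge1$ such that, if $F_0\ge0$, $a(0)\le A$ and $\|f_0\|\le\delta$, then the solution is global. Moreover $a(t)\le A_1$ for all $t$, and $a(t)\le\eps$ for $t\ge T_0$.
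\end{lemma}

\begin{proof}
Let $\eps'\in(0,\eps)$. The parameters $A_1$, $T_0$ and $\sigma\in(0,1)$ will be chosen below. Suppose that $a\le2A_1$ on an interval $[0,T]\subset[0,T_0]$. Lemma \ref{pers} gives $\|f\|\le e^{CA_1^2T_0}\delta$ there. Choosing $\vartheta$ and then $\delta$ small in \eqref{bul}, we get
\[
b(t)\le CAe^{-\nu_0t}+\sigma .
\]
If $\sigma$ is small, then $\Theta(t,s)\le e^{CA}e^{-\nu_0(t-s)/2}$. So \eqref{ab} gives
\[
a(t)\le C_A\big(e^{-\nu_0t/2}+\sigma\big),
\]
where $C_A\ge A$ depends only on $A$. Take $A_1=2C_A$, and choose $T_0$ and $\sigma$ so that the right side is at most $\eps'$ at $t=T_0$. The bound $a\le2A_1$ then improves to $a\le A_1$, and repeated use of (LE) reaches $T_0$. Decreasing $\delta$, we also have $\|f(T_0)\|\le\eps'$.

After $T_0$, and as long as $a\le\eps_0$, Theorem \ref{crit} gives $\|f\|\lesssim\eps'$. Then \eqref{y} gives $a\le C\eps'$. We take $\eps'$ with $C\eps'\le\eps\le\eps_0/2$, and continue the solution for all time by (LE).
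\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{local}]
The hypothesis implies $F_0\ge0$ and $a(0)\le A$. We choose $A_1\ge A$, then times $T_1<T_2$, and finally $R$.

Suppose that $a\le2A_1$ on an interval $[0,T]\subset[0,T_2]$. Apply Lemma \ref{far} at every $x_0$ and use \eqref{hyp2}. If $R$ is large in terms of $A_1$, $T_2$ and $\eps_*$, then
\[
b(t)\le CA\one_{t\le T_0}+C\eps_*\qquad(t\le T).
\]
For small $\eps_*$ it follows that $\Theta(t,s)\le e^{-\nu_0(t-s)/2}$ when $s\ge T_0$. For $s\le T_0$, the same bound holds with an extra factor $e^{CAT_0}$. Hence \eqref{ab} gives
\begin{equation}\label{layer}
a(t)\le C_2e^{-\nu_0t/2}+C\eps_*,\qquad C_2=C_2(A,T_0)\ge A .
\end{equation}

Fix $\eps_*\le\eps_0/2$ so that the last term in \eqref{layer} is at most $\eps_0/4$. Put $A_1=C_2+1$, and choose $T_1$ with $C_2e^{-\nu_0T_1/2}=\eps_0/4$. Let $M_1\ge1$ be the bound for $\|f\|_X$ on $[0,T_1]$ that Lemma \ref{pers} gives for the parameters $(A_1,M,T_1)$. With the constant of Proposition \ref{decay}, choose $T_2>T_1$ so that
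\[
C(M_1)(1+T_2-T_1)^{-d/4}\le\eps_0/2 .
\]
None of these choices depends on $R$, which we now fix as above.

By \eqref{layer}, the bound $a\le2A_1$ improves to $a\le A_1$. So (LE) continues the solution up to $T_2$, and $a\le\eps_0/2$ on $[T_1,T_2]$.

Now suppose that $a\le\eps_0$ on $[T_1,T]$ for some $T\ge T_2$. Proposition \ref{decay}, applied from the time $T_1$, gives $a(T)\le\eps_0/2$. By (LE), the solution and the bound $a\le\eps_0$ extend for a further time of fixed length. The solution is therefore global, with $a\le\eps_0$ on $[T_1,\infty)$.

The estimate \eqref{concl} follows from Theorem \ref{crit} and Proposition \ref{decay}. If $f_0\in L^2_{x,v}$, then $f(T_1)\in L^2_{x,v}$ by Lemma \ref{pers}, and Theorem \ref{crit} gives $\|f(t)\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta$, $A_1$ and $T_0$ be given by Lemma \ref{small} with $\eps=\eps_*$. They depend only on $A$. Let $R$ be given by Theorem \ref{local} for $(A_1,M,T_0)$. For every $x_0$, the datum $\one_{B_R(x_0)}f_0$ defines a nonnegative density and satisfies the assumptions of Lemma \ref{small}. Its solution satisfies \eqref{hyp2} with $A_1$ in place of $A$, so Theorem \ref{local} applies.
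\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $0\le s\le A$ we have $(s-1)^2\le2A(s\log s-s+1)$. Taking $s=F_0/\mu$ gives
\[
\|f_0\|_{L^2(\Omega\times\R^3)}^2\le2AH_\Omega(F_0).
\]
Also $\|wf_0\|_\infty\lesssim A$, so Theorem \ref{main} applies. Finally, $s\log s-s+1\le(s-1)^2$ for all $s\ge0$. Hence $H_{\R^d}(F(t))\le\|f(t)\|^2\to0$.
\end{proof}

\section{Appendix}\label{app}

The first estimate below goes back to \cite{GPS}. The second is a variant of the pointwise bounds in \cite{DHWY,DW}.

\begin{lemma}
One has
\begin{equation}\label{bil}
|\nu^{-1/2}\Gamma(f,g)|_2\lesssim|f|_\nu|g|_2+|f|_2|g|_\nu .
\end{equation}
The operator $\Gamma_+$ is symmetric, and for $0\le s\le\beta$,
\begin{equation}\label{gain}
\sup_v\la v\ra^s|\Gamma_+(f,g)|\lesssim|\la v\ra f|_2\,\sup_v\la v\ra^s|g|+|\la v\ra g|_2\,\sup_v\la v\ra^s|f| .
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
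\[
\nu^{-1}|\Gamma_+(f,g)|^2\le\int|(v-v_*)\cdot\sigma|\,|f(v')|^2|g(v_*')|^2\,d\sigma dv_* .
\]
Integrate in $v$ and exchange the pre- and post-collisional velocities. This proves \eqref{bil} for the gain term. The loss term is controlled by $|\nu_g|\lesssim\nu|g|_2$.

Next put $z=v'-v$ and $z'=v_*'-v$. Carleman's change of variables gives
\[
\Gamma_+(f,g)(v)=2\int_{\R^3\times\R^3}\delta_0(z\cdot z')\sqrt{\mu(v+z+z')}\,f(v+z)g(v+z')\,dzdz',
\]
which is symmetric in $f$ and $g$. Integrals of $\sqrt\mu$ over planes are uniformly bounded, so
\[
\Gamma_+(|f|,1)(v)\lesssim\int\frac{|f(v+z)|}{|z|}\,dz\lesssim|\la v\ra f|_2 .
\]
Since $\la v\ra^s\lesssim\la v'\ra^s+\la v_*'\ra^s$, this proves \eqref{gain}.
\end{proof}

\begin{lemma}\label{pers}
Let $f$ be a solution on $[0,T]$ with $a\le A$, where $A\ge1$.
\begin{enumerate}
\item If $f_0\in L^2_{x,v}$, then $\|f(t)\|\le e^{CA^2t}\|f_0\|$.
\item If $\|f_0\|_X\le M$, then $\|f(t)\|_X\le C(A,M,T)$ and $f-f_0\in C([0,T];L^2_{x,v})$. Moreover $\nu^{1/2}f^\perp$, $\nu^{1/2}mf$ and $\nu^{-1/2}\Gamma(f,f)$ belong to $L^2_{t,x,v}$.
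\end{enumerate}
\end{lemma}

\begin{proof}
In the first case let $U^\flat=0$. In the second let $U^\flat=\one_{|D|\le r}Pf_0$, with $r=r(M)$ so small that $\|U^\flat\|_{L^\infty}$ is below a small absolute constant. Then $z=f-U^\flat$ solves
\[
(\pt_t+v\cdot\nabla+\nu-K)z=S,\qquad S=\Gamma(f,f)-v\cdot\nabla U^\flat .
\]
By \eqref{bil} and $|f|_\nu\lesssim A$,
\[
|\nu^{-1/2}S|_2\le\tfrac14|z|_\nu+CA|z|_2+Cs_0(x),\qquad s_0=|U^\flat|^2+|\nabla U^\flat|\in L^2_x .
\]
Let $\phi=e^{-\lambda\la x\ra}$. For small $\lambda$ we have $|v\cdot\nabla\phi|\le\nu\phi/4$, and therefore
\[
\frac d{dt}\int\phi|z|_2^2\,dx+\int\phi|z|_\nu^2\,dx\le CA^2\int\phi|z|_2^2\,dx+C\|s_0\|_{L^2}^2 .
\]
Apply Gronwall's lemma and let $\lambda\to0$. This bounds $z$ in $L^\infty_tL^2_{x,v}$ and $\nu^{1/2}z$ in $L^2_{t,x,v}$, and it gives the stated estimates. Continuity in time follows from Duhamel's formula for $\pt_t+v\cdot\nabla+\nu$, since $\nu^{-1/2}(S+Kz)\in L^2_{t,x,v}$.
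\end{proof}

The next lemma is a form of Kawashima's compensating function \cite{Ka}. Let $\cB(\xi)=(I-P)(v\cdot\xi)P$.

\begin{lemma}\label{comp}
There is a real quadratic form $J(\xi;U,g)$ on the complexification of $\cN\times\cN^\perp$ such that
\begin{equation}\label{Jb}
|J|\lesssim|\xi|\la\xi\ra^{-2}\big(|U|^2+|g|_2^2\big).
\end{equation}
If $\pt_tU+i\cA(\xi)U=S_1$ and $\pt_tg+i\cB(\xi)U=S_2$, then
\[
\pt_tJ+c\,m(\xi)^2|U|^2\lesssim|g|_2^2+\la\xi\ra^{-2}\big(|S_1|^2+|\nu^{-1}S_2|_2^2\big).
\]
\end{lemma}

\begin{proof}
Write $U=(\rho+u\cdot v+\theta\frac{|v|^2-3}2)\sqrt\mu$, and regard $\xi$ as a vector in $\R^3$. In these coordinates $\cA(\xi)U=(\xi\cdot u,\ \xi(\rho+\theta),\ \frac23\xi\cdot u)$. Also
\[
\cB(\xi)U=\Big\{\sum_{j,k}\xi_ju_k\Big(v_jv_k-\frac{|v|^2}3\delta_{jk}\Big)+\theta\,(\xi\cdot v)\frac{|v|^2-5}2\Big\}\sqrt\mu .
\]
The two terms are orthogonal. The symmetric trace-free part of $\xi\otimes u$ has squared norm at least $|\xi|^2|u|^2/2$. Hence $|\cB(\xi)U|_2^2\gtrsim|\xi|^2(|u|^2+|\theta|^2)$.

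Let $J_1=\re\la i\cB(\xi)U,g\ra$ and $J_2=\re(i\rho\,\xi\cdot\bar u)$. The equations give
\begin{align*}
\pt_tJ_1&\le-|\cB(\xi)U|_2^2+C|\xi|^2|U||g|_2+C|\xi||S_1||g|_2+C|\xi||U||\nu^{-1}S_2|_2,\\
\pt_tJ_2&\le-\tfrac12|\xi|^2|\rho|^2+C|\xi|^2(|u|^2+|\theta|^2)+C|\xi||U||S_1| .
\end{align*}
Take $J=\la\xi\ra^{-2}(J_1+\kappa_1J_2)$ with $\kappa_1$ small, and apply Young's inequality.
\end{proof}

\begin{lemma}\label{prod}
Let $k\in\{1,2\}$ and $\|mf\|_\nu<\infty$. Then
\[
\|m^k\nu^{-1/2}\Gamma(f,f)\|\lesssim\|wf\|_\infty\|m^kf\|_\nu .
\]
\end{lemma}

\begin{proof}
Let $\mathsf T_yf=f(\cdot+y)$, $\Delta_y=\mathsf T_y-1$ and $a=\|wf\|_\infty$. Since
\[
m(\xi)^{2k}\approx\int_{|y|\le1}|e^{iy\cdot\xi}-1|^{2k}dy,
\]
it suffices to prove the estimate with $\Delta_y$ in place of $m$. We have
\begin{align*}
\Delta_y\Gamma(f,f)&=\Gamma(\Delta_yf,\,f+\mathsf T_yf),\\
\Delta_y^2\Gamma(f,f)&=\Gamma(\Delta_y^2f,\,\mathsf T_yf+\mathsf T_y^2f)+\Gamma(\Delta_yf,\,\Delta_yf+\mathsf T_y\Delta_yf).
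\end{align*}
By \eqref{bil} and $|f|_\nu\lesssim a$, only the last term needs an argument. Its contribution is at most $CI^{1/2}$, where $I=\int|\Delta_yf|_\nu^4\,dx<\infty$. Summation by parts gives
\[
I=\int\big\la\nu f,\ \Delta_{-y}\big(|\Delta_yf|_\nu^2\,\Delta_yf\big)\big\ra_{L^2_v}dx\lesssim a\,\|\Delta_y^2f\|_\nu\,I^{1/2}.
\]
Thus $I^{1/2}\lesssim a\|\Delta_y^2f\|_\nu$.
\end{proof}

\begin{lemma}\label{interp}
For $f\in X$,
\[
\|f\|_\ul\lesssim\|f\|_X^{1-d/4}\|m^2f\|^{d/4}\lesssim\|f\|_X^{1/2}\|m^2f\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Estimate the frequencies $|\xi|\ge1$ in $L^2$, and the lower dyadic blocks in $L^\infty_xL^2_v$. This gives
\[
\|f\|_\ul\lesssim\|m^2f\|+\sum_{j\le0}2^{jd/2}\min\big\{\|f\|_X,\ 4^{-j}\|m^2f\|\big\}.
\]
Both inequalities follow, because $\|m^2f\|\lesssim\|f\|_X$ and $2\le d<4$.
\end{proof}

\end{document}
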